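\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Uniqueness of effective presentations up to reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\lepr}{\leq_{\mathrm{pr}}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
One presentation of an object is reducible to another if names in the first can be translated effectively into names in the second. We study objects whose presentations are all reducible to one another. We prove that having a unique computable numbering is a $\Pi^0_5$-complete property of families of c.e.\ sets. Hence the classical problem of describing the families with a one-element Rogers semilattice has no solution that is logically simpler than the definition. We also build a structure that has exactly one punctual degree but is not punctually categorical, which answers a question of Melnikov and Ng.
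\end{abstract}
\maketitle

\section{Introduction}

A basic question about an object in computability theory is whether it can be presented in essentially one way. For computable structures, uniqueness up to computable isomorphism is called computable categoricity. In the theory of numberings and in punctual structure theory, presentations are instead compared by one-way translations, and two presentations are identified when each translates into the other. For background on these subjects, see Ershov \cite{Ers77} and Bazhenov, Downey, Kalimullin, and Melnikov \cite{BDKM19}. Each subject has an open problem about what uniqueness means in this sense, and we treat both.

\begin{definition}
A \textbf{computable numbering} of a family $\Fam$ of c.e.\ sets is a surjection $\alpha:\omega\to\Fam$ such that $\{(z,u):u\in\alpha(z)\}$ is c.e. We write $\alpha\leq\beta$ if $\alpha=\beta\circ f$ for a computable $f$, and $\alpha\equiv\beta$ if $\alpha\leq\beta\leq\alpha$. The $\equiv$-classes form the \textbf{Rogers semilattice} of $\Fam$. If there is exactly one class, then $\Fam$ has a \textbf{unique numbering}.
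\end{definition}

Khutoretskii \cite{Khu71} showed that a Rogers semilattice with more than one element is infinite. The problem of describing the families with a unique numbering goes back to Mal'cev and Ershov; see \cite{Ers77} and the survey of open problems by Badaev and Goncharov \cite{BG00}. It suffices for $\Fam$ to be \textbf{effectively discrete}. This means that there is a strong array of finite sets such that each member of $\Fam$ contains one of them and none of them is contained in two members. Selivanov \cite{Sel76} showed that this condition is not necessary. Badaev \cite{Bad93} showed that $\Fam$ need not even be \textbf{discrete}, that is, a member of $\Fam$ need not have a finite subset that lies in no other member. For families of total functions, Kummer \cite{Kum95} gave a criterion in terms of learning.

The usual test for whether a property has a simpler description is the complexity of its index set \cite{GK02}. Wehner \cite{Weh94} applied this test to the existence of an injective numbering. For computable categoricity it gave the following answer \cite{DKL15}.

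\begin{theorem}[Downey, Kach, Lempp, Lewis-Pye, Montalb\'an, Turetsky]
The index set of the computably categorical structures is $\Pi^1_1$-complete.
\end{theorem}

We prove the corresponding result for numberings. Fix a standard list $(\alpha_o)_{o\in\omega}$ of all uniformly c.e.\ sequences of sets.

\begin{theorem}\label{thm:numberings}
The set $\{o:\alpha_o(\omega)\text{ has a unique numbering}\}$ is $\Pi^0_5$-complete. Moreover, the reduction that proves hardness produces only discrete families.
\end{theorem}

The definition of uniqueness is itself $\Pi^0_5$, while effective discreteness, for instance, is $\Sigma^0_3$. Theorem \ref{thm:numberings} says that no $\Sigma^0_5$ condition characterizes uniqueness, even among discrete families. This is a negative solution in the sense of index sets. It does not rule out a useful reformulation of the same logical complexity.

We now turn to punctual structures, which were introduced by Kalimullin, Melnikov, and Ng \cite{KMN17}.

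\begin{definition}
An infinite structure in a finite signature is \textbf{punctual} if its domain is $\omega$ and its functions and relations are primitive recursive. We write $\A\lepr\B$ if there is a primitive recursive isomorphism from $\A$ onto $\B$. The classes of punctual copies of $\A$ under mutual $\lepr$-reducibility are its \textbf{punctual degrees}. An isomorphism is \textbf{punctual} if both it and its inverse are primitive recursive. We call $\A$ \textbf{punctually categorical} if all of its punctual copies are punctually isomorphic.
\end{definition}

A punctually categorical structure has one punctual degree. The converse is clear for rigid structures, and it is known for graphs \cite{MN19}.

\begin{theorem}[Melnikov, Ng]
A punctual undirected graph with exactly one punctual degree is punctually categorical.
\end{theorem}

Melnikov and Ng asked whether this holds for all structures; see also \cite{BDKM19}. Later work comparing punctual copies includes \cite{DDH25} and \cite{BKN26}. We show that the answer is no.

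\begin{theorem}\label{thm:punctual}
There is a punctual structure $\A$ that has exactly one punctual degree and is not punctually categorical. In fact, $\A$ has infinitely many punctual copies up to punctual isomorphism.
\end{theorem}

Our starting point is the method of challenges in Villano's work on categoricity relative to a degree \cite{Vil24}, which builds on \cite{DHM21}. There, a strategy puts a new mark on a component and waits until its opponents have matched the mark. Only then does it homogenize the older marks. This method drives the proof of Theorem \ref{thm:numberings}. Earlier forms of it, including the use of objects that differ at every stage but agree in the limit, appear in \cite{Sel76,DKL15,Tur20}. Our addition is a way to make a $\Sigma^0_3$ condition decide whether an index may hesitate forever between such objects. In Theorem \ref{thm:punctual}, challenges force each copy to reveal numerical information promptly, a technique that goes back to \cite{KMN17} in the punctual setting. The remaining ingredient is an algebraic construction with piecewise linear maps.

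Section \ref{sec:informal} describes the strategies informally. Sections \ref{sec:numberings} and \ref{sec:punctual} contain the two proofs and can be read independently.

\section{Informal strategies}\label{sec:informal}

For Theorem \ref{thm:numberings}, we are given a statement $\exists k\,\forall e\,C(k,e)$ with $C$ a $\Sigma^0_3$ predicate. We build a family $\Fam$ with a numbering $\mu$. We want $\Fam$ to have a second, inequivalent numbering exactly when the statement is true.

\subsection{Making a numbering equivalent to $\mu$}
Each set $\mu(i)$ is built as a growing finite set, called a cell, whose elements we call labels. Each cell has a key, which is a label found in no other cell. When an opposing numbering puts the key of $\mu(i)$ into $\alpha_o(z)$, we commit to translating $z$ as $i$.

We will need to copy labels from one cell into others, and this could let $z$ escape. So before copying a key, we give its cell a new key and challenge the opponent to put that into $\alpha_o(z)$ as well. If it never does, we leave the cell alone, and $\alpha_o(z)$ is not in $\Fam$. If it does, the old key can safely be copied. Thus $z$ always holds a label that belongs to only one cell.

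\subsection{Building an inequivalent numbering}
For a fixed $k$, we try to build a numbering $\nu\not\leq\mu$. The index $2e+1$ of $\nu$ enumerates a set $T$, called a thread, which contains no keys. If $\phi_e(2e+1)$ converges, we add a new key to $T$ and put the resulting set into $\Fam$, so that $\phi_e$ is wrong.

If $\phi_e(2e+1)$ diverges, we need the limit of $T$ to belong to $\Fam$. Write $C(k,e)$ as ``some $H_j$ is infinite'', where the $H_j$ are uniformly c.e. When $H_j$ grows, a cell of rank $j$ gives its old labels to $T$ and receives all of $T$. It also absorbs the cells of larger rank. If some $H_j$ is infinite, then one cell has the same limit as $T$, and only finitely many other cells survive. If every $H_j$ is finite, then every surviving cell keeps a key, so every genuine numbering must eventually show a key on each relevant index.

\subsection{Interactions between the strategies}
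An opponent that is not a numbering of $\Fam$ may never answer a challenge. We therefore use several versions of each strategy, one for each guess about which opponents keep answering.

A more serious problem arises when $\exists k\,\forall e\,C(k,e)$ is false. There may still be infinitely many pairs $(k,e)$ satisfying $C$, and an opponent $\alpha_o$ could imitate their threads. For $k>o$ we prevent this with a stronger challenge: work on the pair pauses until the relevant indices of $\alpha_o$ show keys. For $k\leq o$ only finitely many pairs satisfy $C$. They contribute finitely many members of $\Fam$, which we handle nonuniformly.

\subsection{Translating in both directions without delay}
The structure for Theorem \ref{thm:punctual} has two parts. The first is a copy of the natural numbers, marked so that no punctual copy can hide the position of an element for long. The second consists of scales, which are piecewise linear parametrizations of intervals $[0,r]$. From a scale we can compute every shorter scale, but no longer one.

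A copy may delay showing longer scales for as long as it likes, and this defeats punctual isomorphisms. It does not defeat one-way isomorphisms. While the copy stalls, we squeeze the images of our longer and longer scales inside the longest scale it has shown. When it shows a still longer one, we stretch our map to cover the previous one. This makes the map onto, although its inverse may be very slow.

\section{Proof of Theorem \ref{thm:numberings}}\label{sec:numberings}

The relation $\alpha_o(z)=\alpha_p(y)$ is $\Pi^0_2$. Hence $\alpha_o(\omega)=\alpha_p(\omega)$ is $\Pi^0_4$ and $\alpha_o\equiv\alpha_p$ is $\Sigma^0_3$. The statement
\[
\forall p\,\bigl(\alpha_p(\omega)=\alpha_o(\omega)\to\alpha_p\equiv\alpha_o\bigr)
\]
is therefore $\Pi^0_5$, and it remains to prove hardness.

Fix a $\Sigma^0_5$ set $X$ and a number $x$. Everything below is uniform in $x$. Write
\[
x\in X\iff\exists k\,\forall e\,C(k,e)
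\]
with $C$ a $\Sigma^0_3$ predicate. Replacing $C(k,e)$ by $\forall e'\leq e\,C(k,e')$, we may assume that $C(k,e+1)$ implies $C(k,e)$. So if $x\notin X$, then for each $k$ only finitely many $e$ satisfy $C(k,e)$. Fix uniformly c.e.\ sets $H_{k,e,j}$ such that $C(k,e)$ holds if and only if $H_{k,e,j}$ is infinite for some $j$.

\subsection{Requirements}
We build a uniformly c.e.\ sequence $\mu$ and let $\Fam=\mu(\omega)$. The requirements are
\begin{align*}
N_o&:\ \text{if $x\notin X$ and $\alpha_o$ is a numbering of $\Fam$, then $\alpha_o\equiv\mu$;}\\
R_k&:\ \text{if $\forall e\,C(k,e)$, then $\Fam$ has a computable numbering $\nu\not\leq\mu$.}
\end{align*}
We call $o$ an \textbf{opponent}. When $o$ is understood, we say that $z$ \textbf{shows} $u$ at stage $s$ if $u\in\alpha_o(z)[s]$. We assume that $\alpha_o(z)[s]\subseteq[0,s]$. A number chosen at stage $s$ is \textbf{fresh} if it exceeds $s$ and all labels used so far.

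\subsection{Construction}
For each $k$ and each $J\subseteq[0,k)$, there is an $R_k$-strategy $(k,J)$. From stage $k$ on it has one current \textbf{run}, which may be cancelled and replaced by a new one. A run that is never cancelled is \textbf{permanent}. Each run has one \textbf{module} for each $e\in\omega$.

A module has a finite set $T$, called its \textbf{thread}, and finitely many \textbf{cells}. Initially the thread is empty and there are no cells. A cell has a finite set of \textbf{labels}, one of which is its \textbf{key}, and it \textbf{carries} finitely many indices. A new cell receives the least unused index. When one cell \textbf{absorbs} another, it takes over its labels and indices, and the other cell ceases to exist. We let $\mu(i)$ be the set of all labels that ever belong to the cell carrying $i$.

The \textbf{nodes} of module $e$ of a run of $(k,J)$ are the pairs $(j,K)$ with
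\[
j\in\omega,\qquad K\subseteq[0,k+e+j),\qquad K\cap[0,k)=J.
\]
Such a node has \textbf{rank} $j$, \textbf{level} $k+e+j$, and \textbf{guess} $K$. Each cell is \textbf{open} or \textbf{closed}. An open cell belongs to a node, from which it takes its rank, level, and guess. Each node has at most one open cell. A cell that is closed keeps its rank and is never reopened.

To \textbf{collapse} a module, we merge all of its cells, if there are any, into one closed cell whose key is one of the old keys, and we empty its thread. A collapsed module never acts again.

A \textbf{commitment} is a triple $(o,z,i)$, and it \textbf{lies on} the cell carrying $i$. It is in force from the time it is made until it is cancelled, if ever. Unless we say otherwise, we consider only commitments in force.

At stage $s$ we do the following, in order.
\begin{enumerate}
\item Begin the first run of each strategy $(s,J)$.
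\item Let the $N_o$-strategies for $o<s$ act, one after another.
\item For all $k,e<s$ and $J\subseteq[0,k)$, let module $e$ of the current run of $(k,J)$ act.
\item Create a closed cell whose only label is a fresh key. We regard it as a collapsed module by itself.
\end{enumerate}
The last step ensures that every index is eventually carried by a cell.

\subsection{$N_o$-strategies}
Let $s'$ be the last $o$-expansionary stage before $s$, or $0$ if there is none. The stage $s$ is \textbf{$o$-expansionary} if both of the following challenges are met when the strategy acts.
\begin{itemize}
\item[(E1)] For each commitment $(o,z,i)$ lying on an open cell of level greater than $o$, the index $z$ shows the key of that cell.
\item[(E2)] Suppose that $z\leq s'$, and that at stage $s'$ the index $z$ showed a label from a module of some strategy $(k,J)$ with $o\in J$. Then $z$ now shows the key of some cell.
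\end{itemize}
If $s$ is not $o$-expansionary, do nothing. Otherwise, carry out the following steps.

\textbf{Step 1}: For each strategy $(k,J)$ with $o<k\leq s$ and $o\notin J$, cancel its current run, collapse the modules of that run, and begin a new run.

\textbf{Step 2}: Close each open cell whose level is greater than $o$ and whose guess omits $o$.

\textbf{Step 3}: For each $z\leq s$ that has no commitment $(o,z,\cdot)$ in force and shows the key of a cell, make a commitment $(o,z,i)$ with $i$ carried by such a cell.

\subsection{$R_k$-strategies}
Module $e$ of the current run of $(k,J)$ acts at stage $s$ as follows. Let $T$ be its thread.

\textbf{Case 1}: The module has already ended. Do nothing.

\textbf{Case 2}: Otherwise, suppose that $\phi_e(2e+1)[s]$ converges to an index that is already carried by some cell. Close all cells of the module. Create in it a new closed cell whose labels are the elements of $T$ and a fresh key. The module has now \textbf{ended}.

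\textbf{Case 3}: Otherwise, go through the nodes $(j,K)$ of level less than $s$, and serve each one that is ready. A node is \textbf{ready} if
\begin{itemize}
\item $|H_{k,e,j}[s]|$ exceeds the number of times the node has been served, and
\item for each $o\in K$, there has been an $o$-expansionary stage greater than the level of the node, the stage at which the run began, and every stage at which the node has been served.
\end{itemize}
To \textbf{serve} a node $(j,K)$ of level $m$, do the following.
\begin{itemize}
\item[(S1)] If the node has an open cell $A$, put all labels of $A$ except its key into $T$. If not, create an open cell $A$ for the node.
\item[(S2)] Let $A$ absorb every other cell $B$ of the module that satisfies all of these conditions:
\begin{itemize}
\item $B$ has rank at least $j$;
\item if $B$ is open and has rank $j$, then its guess is a proper subset of $K$;
\item no commitment $(o,z,i)$ with $o<m$ and $o\notin K$ lies on $B$.
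\end{itemize}
\item[(S3)] Add to $A$ all elements of $T$ and a fresh label, which becomes its key.
\item[(S4)] Cancel every commitment $(o,z,i)$ with $o\geq m$ that lies on $A$.
\end{itemize}
We also say that the cell $A$ is served.

\subsection{Verification}
We first establish the invariants of the construction and describe the members of $\Fam$. We then prove the main verification lemma. A label is \textbf{private} to a cell if it belongs to that cell but not to the thread of its module.

\begin{lemma}\label{lem:invariants}
The following hold after every action of the construction.
\begin{enumerate}
\item Different modules have no label in common. A private label belongs to only one cell, and every key is private.
\item If a commitment $(o,z,i)$ lies on an open cell of level greater than $o$, then the guess of that cell contains $o$.
\item If $(o,z,i)$ is a commitment, then $z$ shows a label private to the cell carrying $i$.
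\end{enumerate}
\end{lemma}
\begin{proof}
A label enters a cell by being fresh, through a merger, or from the thread. The labels put into the thread in (S1) come from the served cell and do not include its key. This gives (1). It also shows that a private label stays private, possibly to an absorbing cell, until its cell is served.

Statement (2) holds when the commitment is made, because Step 2 precedes Step 3. It is preserved by the last condition in (S2).

Statement (3) holds when the commitment is made. It can be threatened only when (S1) is applied to an existing cell $A$ on which the commitment lies. If the level of $A$ is at most $o$, then (S4) cancels the commitment. Otherwise $o$ is in the guess of $A$, by (2). Let $t$ be the previous stage at which $A$ was served. The key of $A$ has not changed since then.

If the commitment was made after that serving, then $z$ showed this key when it was made. If not, the commitment has lain on $A$ ever since that serving. By readiness there has been an $o$-expansionary stage after $t$, and $z$ showed the key then, by (E1). In both cases $z$ shows the one label of $A$ that (S1) withholds from the thread.
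\end{proof}

Let $I$ be the set of opponents with infinitely many expansionary stages. By Step 1, a permanent run of $(k,J)$ exists if and only if $J\supseteq I\cap[0,k)$.

\begin{lemma}\label{lem:dead}
If $o\notin I$, then there are only finitely many servings, in the whole construction, of nodes whose guess contains $o$.
\end{lemma}
\begin{proof}
Let $s'$ bound the $o$-expansionary stages. If such a node is ever served, then its level is less than $s'$ and its run began before $s'$. There are finitely many such nodes, and each is served at most once from stage $s'$ on.
\end{proof}

A cell is \textbf{static} if it exists forever and its labels change only finitely often. A module is \textbf{infinite} if one of its nodes is served infinitely often.

\begin{lemma}\label{lem:modules}
Let $M$ be module $e$ of a run of $(k,J)$.
\begin{enumerate}
\item If $M$ is not infinite, then each index of $M$ eventually stays on a static cell.
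\item If $M$ is infinite, then its run is permanent and $C(k,e)$ holds. Moreover, $M$ has a cell $A^*$ that exists forever and has the same infinite limit as the thread. Each index of $M$ eventually stays on $A^*$ or on one of finitely many static cells.
\item If the run is permanent, $J=I\cap[0,k)$, $C(k,e)$ holds, and $M$ never ends, then $M$ is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear if $M$ ends or collapses. Otherwise, the rank of the cell carrying a given index never increases. The labels of that cell change only when a node of at most that rank is served, which happens finitely often.

For (3), take $j$ with $H_{k,e,j}$ infinite. The node $(j,I\cap[0,k+e+j))$ becomes ready again after each serving.

For (2), note that $M$ neither ends nor collapses, so its run is permanent. Let $j^*$ be the least rank of a node that is served infinitely often, and put $m^*=k+e+j^*$ and $K^*=I\cap[0,m^*)$. The set $H_{k,e,j^*}$ is infinite, so $C(k,e)$ holds. Lemma \ref{lem:dead} gives $J\subseteq I$, and permanence then gives $J=I\cap[0,k)$. Hence $(j^*,K^*)$ is a node, and it is served infinitely often, as in (3).

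Choose a stage $s_1$ after which no node of $M$ of rank less than $j^*$ is served. Choose it also so that after $s_1$, no opponent in $[0,m^*)\setminus I$ has an expansionary stage or belongs to the guess of a served node. Let $A^*$ be the cell of $(j^*,K^*)$ at its first serving after $s_1$, and increase $s_1$ to the stage of that serving.

The cell $A^*$ is never closed. It could be absorbed only by a cell of rank $j^*$ whose guess properly contains $K^*$, and no such cell is served after $s_1$. So $A^*$ exists forever. By (S1) and (S3), it has the same infinite limit as the thread.

Now suppose that a cell $A\neq A^*$ of $M$ is served after $s_1$. Its rank is at least $j^*$, and its guess omits $[0,m^*)\setminus I$. If its rank is $j^*$, then its guess is a proper subset of $K^*$. By Lemma \ref{lem:invariants}(2), no commitment of an opponent in $[0,m^*)\setminus I$ lies on $A$, and none is made later. Thus $A^*$ is allowed to absorb $A$, and this remains true if $A$ is closed. If another served cell absorbs $A$ first, the same argument applies to that cell. So the indices of $A$ are on $A^*$ after the next serving of $A^*$.

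Consequently, an index that never reaches $A^*$ lies on a cell that is neither served nor absorbed after $s_1$. Such a cell is static and already existed at stage $s_1$, so there are finitely many of them.
\end{proof}

Call the static cells and the cells $A^*$ \textbf{final}. By Lemma \ref{lem:modules}, the members of $\Fam$ are exactly the limits of the final cells.

\begin{lemma}\label{lem:discrete}
Each final cell has a label that never belongs to another final cell. Hence $\Fam$ is discrete, and $\mu(i)=\mu(i')$ if and only if $i$ and $i'$ are carried by the same cell at some stage.
\end{lemma}
\begin{proof}
For a static cell, take its last key. For a cell $A^*$, take a label outside the finitely many static cells of its module. These are finite sets, while $A^*$ is infinite in the limit.
\end{proof}

\begin{lemma}\label{lem:correct}
Suppose that $\alpha_o$ is a numbering of $\Fam$. If a commitment $(o,z,i)$ is never cancelled, then $\alpha_o(z)=\mu(i)$.
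\end{lemma}
\begin{proof}
Let $A$ be the final cell carrying $i$. By Lemma \ref{lem:invariants}(3), at every large stage $z$ shows a label private to $A$. So $\alpha_o(z)$ is the limit of a final cell in the module of $A$.

If $A$ is static, then at a large stage this label is private to $A$ forever. If $A=A^*$, then at a large stage all other final cells of the module have stopped changing, and none of them contains the label. In both cases $\alpha_o(z)$ can only be the limit of $A$.
\end{proof}

\begin{lemma}\label{lem:alive}
If $\alpha_o$ is a numbering of $\Fam$, then $o\in I$.
\end{lemma}
\begin{proof}
Suppose that $o\notin I$. We show that (E1) and (E2) hold at all large stages, which is a contradiction.

Only finitely many commitments $(o,z,i)$ are ever made. Consider one that is never cancelled. Whenever the cell carrying $i$ is served or is absorbed by a served cell, the served node has level greater than $o$, by (S4). Its guess therefore contains $o$, by Lemma \ref{lem:invariants}(2). By Lemma \ref{lem:dead}, $i$ eventually stays on a static cell. By Lemma \ref{lem:correct}, $z$ eventually shows the last key of that cell. This proves (E1).

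From some stage on, (E2) concerns a fixed finite set of indices $z$. Each of them shows a label from a module all of whose nodes have $o$ in their guess. By Lemma \ref{lem:dead}, that module is not infinite. So $\alpha_o(z)$ is the limit of a static cell, and $z$ eventually shows its last key. This proves (E2).
\end{proof}

\begin{lemma}[Main Verification Lemma]\label{lem:main}
All requirements $R_k$ and $N_o$ are satisfied.
\end{lemma}
\begin{proof}
We begin with $R_k$. Suppose that $C(k,e)$ holds for all $e$, and fix the permanent run of $(k,I\cap[0,k))$. Put $\nu(2i)=\mu(i)$. Let $\nu(2e+1)$ enumerate the thread of module $e$ of this run, together with the fresh key of Case 2 if that module ends. Then $\nu$ is uniformly c.e.

If module $e$ ends, then $\nu(2e+1)$ is the set of labels of the new cell, which is static. If it does not end, then $\nu(2e+1)\in\Fam$ by parts (3) and (2) of Lemma \ref{lem:modules}. So $\nu$ is a numbering of $\Fam$.

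Suppose that $\phi_e(2e+1)=i$. The index $i$ is eventually carried by a cell, so module $e$ ends. The new cell never carries $i$, and hence $\nu(2e+1)\neq\mu(i)$ by Lemma \ref{lem:discrete}. Thus $\nu\not\leq\mu$.

For $N_o$, suppose that $x\notin X$ and that $\alpha_o$ is a numbering of $\Fam$. Then $o\in I$ by Lemma \ref{lem:alive}. Call a module \textbf{exceptional} if it is infinite and belongs to a strategy $(k,J)$ with $k\leq o$. There are finitely many permanent runs with $k\leq o$, and for each $k$ only finitely many $e$ satisfy $C(k,e)$. By Lemma \ref{lem:modules}(2), there are finitely many exceptional modules, and together they have finitely many final cells. For each of these cells, fix a label $u_l$ as in Lemma \ref{lem:discrete} and an index $i_l$ that the cell eventually carries.

The permanent runs have only finitely many nodes of level at most $o$, and such a node can be served infinitely often only in an exceptional module. Fix a stage $s_0$ after which none of these nodes is served in a nonexceptional module. To compute $f(z)$, wait for one of the following events.
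\begin{itemize}
\item[(i)] The index $z$ shows some $u_l$. Put $f(z)=i_l$.
\item[(ii)] At some time after stage $s_0$, a commitment $(o,z,i)$ is in force with $i$ in a nonexceptional module. Put $f(z)=i$.
\end{itemize}

We check that $\alpha_o(z)=\mu(f(z))$ whenever $f(z)$ is defined. This is clear in case (i). In case (ii), $z$ shows a label from the module of $i$. If that module is ever collapsed, then it has only one final cell, and we are done. Otherwise its run is permanent. The commitment is then never cancelled, by the choice of $s_0$, and Lemma \ref{lem:correct} applies.

Next we check that $f$ is total. Let $A$ be the final cell with limit $\alpha_o(z)$. If its module is exceptional, then (i) eventually holds. Suppose that its module is not exceptional. We claim that at every large $o$-expansionary stage, $z$ shows the key of a cell in that module. This is clear if $A$ is static. If $A$ is not static, then its module is infinite, so it belongs to a permanent run of some $(k,J)$ with $k>o$. Since $o\in I$, we have $o\in J$, and the claim follows from (E2). After Step 3 at such a stage, $z$ has a commitment in that module, so (ii) holds.

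Thus $\alpha_o\leq\mu$ via $f$. Conversely, given $i$, search for a $z$ and a stage at which $f(z)$ and $i$ are carried by the same cell. The search succeeds because $\alpha_o$ is onto $\Fam$, by Lemma \ref{lem:discrete}, and it gives $\alpha_o(z)=\mu(i)$. So $\mu\leq\alpha_o$.
\end{proof}

By Lemmas \ref{lem:discrete} and \ref{lem:main}, the family $\Fam$ is discrete, and it has a unique numbering if and only if $x\notin X$. An index for $\mu$ is computable from $x$. This proves Theorem \ref{thm:numberings}.

\section{Proof of Theorem \ref{thm:punctual}}\label{sec:punctual}

We abbreviate ``primitive recursive'' to p.r. We use two standard facts. Simulating a program for a given number of steps is p.r. Also, the programs obtained from p.r.\ schemes can be listed in a p.r.\ way, and each of them has a p.r.\ bound on its running time.

\subsection{Requirements}
We first build a punctual structure $\N=(\omega,0,\sigma,R)$, where $\sigma$ is the successor function and $R$ is a binary relation. List all quadruples $(U_e,0_e,\sigma_e,R_e)$ consisting of a p.r.\ set, a number, a p.r.\ unary function, and a p.r.\ binary relation. We meet the requirements
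\[
P_e:\ \text{if $(U_e,0_e,\sigma_e,R_e)\cong\N$, then the isomorphism onto $\N$ is p.r.\ on $U_e$.}
\]
The isomorphism is unique, and we call the image of $y\in U_e$ the \textbf{position} of $y$. Finitely generated structures with this kind of behavior were first built in \cite{KMN17}. We include a proof of the version that we need.

\subsection{$P_e$-strategies}
The strategy for $P_e$ has a truth value, initially false, and a parameter $y$, initially $0$. We declare that $R(e,t)$ holds if and only if its truth value is true at the end of stage $t$. At stage $t$, it runs each computation mentioned below for $t$ steps, and it does nothing if one of them has not halted.

\textbf{Case 1}: No challenge is pending. If $y\notin U_e$, increase $y$ by $1$. If $y\in U_e$, compute the truth value of $R_e(\sigma_e^e(0_e),y)$ and adopt the opposite value. Put $t_y=t$. A challenge is now pending.

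\textbf{Case 2}: A challenge is pending. Compute $\sigma_e^m(0_e)$ for all $m\leq t_y$. If $y$ is among these values, declare the challenge met and increase $y$ by $1$. Otherwise do nothing.

The state of this strategy after stage $t$ is p.r.\ in $(e,t)$, so $\N$ is punctual.

\begin{lemma}\label{lem:position}
Every requirement $P_e$ is satisfied.
\end{lemma}
\begin{proof}
Suppose that $(U_e,0_e,\sigma_e,R_e)\cong\N$. If the challenge for some $y$ is never met, then $y$ has a position $m>t_y$, and the strategy's truth value never changes after stage $t_y$. So $R(e,m)$ and $R_e(\sigma_e^e(0_e),y)$ have opposite truth values. This contradicts the isomorphism. Hence every challenge is met, and each $y\in U_e$ has position at most $t_y$.

Let $\tau(y)$ be the stage at which the parameter becomes $y$, with $\tau(0)=0$. Since $e$ is fixed, there are increasing p.r.\ functions $a$ and $b$ with the following properties. The computations of Case 1 for $y$ halt within $a(y)$ steps, and a challenge issued at stage $t$ is met by stage $b(t)>t$. Then
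\[
\tau(y+1)\leq b\bigl(\tau(y)+1+a(y)\bigr),
\]
so $\tau$ has a p.r.\ bound. The position of $y\in U_e$ is the least $m\leq\tau(y+1)$ with $\sigma_e^m(0_e)=y$, and a bounded search finds it.
\end{proof}

\subsection{Construction}
A \textbf{scale} is a continuous, strictly increasing, piecewise linear map $z:[0,1]\to[0,\infty)$ with $z(0)=0$, whose graph has finitely many vertices, all with rational coordinates. We count the endpoints of the graph as vertices. The \textbf{length} of $z$ is $|z|=z(1)$. Let $P$ be the set of scales of length at most $1$.

If $z$ is a scale and $p\in P$, then $z\circ p$ is a scale of length $z(|p|)\leq|z|$. Conversely, if $|w|\leq|z|$, then $z^{-1}\circ w$ is the unique $p\in P$ with $w=z\circ p$. We code a scale by its list of vertices, so these operations are p.r. Fix an enumeration $p_0,p_1,\dots$ of $P$ without repetitions that is p.r.\ in both directions.

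The universe of $\A$ is the disjoint union of $\omega$ and the set of scales. Its signature has a unary predicate $U$ naming $\omega$, the symbols $0,\sigma,R$ interpreted on $\omega$ as in $\N$, and two binary functions. For scales $z,w$ and $n\in\omega$, these are given by
\[
F(z,n)=z\circ p_n,\qquad
D(z,w)=\begin{cases}n+1&\text{if }w=z\circ p_n,\\0&\text{if }|w|>|z|.\end{cases}
\]
On all other arguments, the functions take the value $0$ and $R$ is false. Using the even numbers for $\omega$ and the odd numbers for the scales, we regard $\A$ as a punctual structure.

In any copy $\C$ of $\A$, we call the elements outside $U$ scales. We write $c\cdot p_n$ for $F(c,\sigma^n(0))$, and $c\preceq c'$ if $D(c',c)\neq0$. In $\A$, the relation $c\preceq c'$ means that $|c|\leq|c'|$, and $\prec$ denotes the strict relation. In every copy, $(c\cdot p)\cdot q=c\cdot(p\circ q)$.

If $\C$ is punctual, then the operation $c\cdot p$ and the relation $\preceq$ are p.r. By Lemma \ref{lem:position}, so is the map sending a pair $c\preceq c'$ to the unique $p\in P$ with $c=c'\cdot p$.

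\subsection{Verification}
A sequence $(y_k)$ of scales in a copy of $\A$ is \textbf{cofinal} if every scale $c$ satisfies $c\preceq y_k$ for some $k$. It is \textbf{promptly cofinal} if such a $k$ is given by a p.r.\ function of $c$.

\begin{lemma}\label{lem:frames}
Let $\C$ and $\C'$ be punctual copies of $\A$. Let $(y_k)$ be a promptly cofinal p.r.\ sequence in $\C$, and let $(y'_k)$ be a cofinal p.r.\ sequence in $\C'$. Suppose that for each $k$ there is a $q_k\in P$ with
\[
y_k=y_{k+1}\cdot q_k\qquad\text{and}\qquad y'_k=y'_{k+1}\cdot q_k.
\]
Then $\C\lepr\C'$.
\end{lemma}
\begin{proof}
Map each element of $U$ to the element with the same position, and map $y_k\cdot p$ to $y'_k\cdot p$. For $k\leq l$, the equation $y_k\cdot p=y_l\cdot p'$ holds if and only if $q_{l-1}\circ\dots\circ q_k\circ p=p'$. The same is true in $\C'$, so the map is well defined and injective. It is total and onto because both sequences are cofinal. It preserves $U,0,\sigma,R$, and $F$. It also preserves $D$, since $D$ is definable from these symbols.

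The map is p.r.\ on $U$ by Lemma \ref{lem:position}. Given a scale $c$ of $\C$, we find $k$ with $c\preceq y_k$, then $p$ with $c=y_k\cdot p$, and finally $y'_k\cdot p$. Each of these steps is p.r.
\end{proof}

\begin{lemma}\label{lem:onedegree}
If $\C$ is a punctual copy of $\A$, then $\C\lepr\A$ and $\A\lepr\C$.
\end{lemma}
\begin{proof}
Fix a scale $b_0$ of $\C$. Let $b_{k+1}=k$ if the element $k$ of $\C$ is a scale with $b_k\prec k$, and let $b_{k+1}=b_k$ otherwise. The sequence $(b_k)$ is p.r. It is promptly cofinal, because $c\preceq b_{c+1}$ for every scale $c$.

Write $b_k=b_{k+1}\cdot q_k$. The sequence $(q_k)$ is p.r., and each $q_k$ is either the identity or has length less than $1$. The second case occurs infinitely often, since there is no longest scale.

We first show that $\C\lepr\A$, by defining scales $z_k$ in $\A$. Let $z_0$ be the identity. If $q_k$ is the identity, put $z_{k+1}=z_k$. Otherwise, let $z_{k+1}$ agree with $z_k\circ q_k^{-1}$ on $[0,|q_k|]$ and be linear on $[|q_k|,1]$, with $z_{k+1}(1)=|z_k|+1$. This is a primitive recursion. We have $z_k=z_{k+1}\circ q_k$ and $|z_k|\to\infty$, so Lemma \ref{lem:frames} applies to $(b_k)$ and $(z_k)$.

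We now show that $\A\lepr\C$. Let $u_k(t)=2^kt$ and $h(t)=t/2$. The sequence $(u_k)$ is p.r.\ and promptly cofinal in $\A$, and $u_k=u_{k+1}\circ h$.

We define $r_k\in P$ with $|r_k|<1$, starting from $r_0=h$. Given $r_k$, let $g=q_k\circ r_k$. Then $|g|=q_k(|r_k|)<|q_k|\leq 1$. Put
\[
\lambda=\begin{cases}|q_k|&\text{if }|q_k|<1,\\(|g|+1)/2&\text{otherwise,}\end{cases}
\]
so that $|g|<\lambda<1$. Let $r_{k+1}(t)=g(2t)$ for $t\leq1/2$, and let $r_{k+1}$ be linear on $[1/2,1]$ with $r_{k+1}(1)=\lambda$. This is again a primitive recursion, and $r_{k+1}\circ h=q_k\circ r_k$.

Put $y_k=b_k\cdot r_k$. Then
\[
y_{k+1}\cdot h=b_{k+1}\cdot(q_k\circ r_k)=b_k\cdot r_k=y_k.
\]
Whenever $|q_k|<1$, we have $|r_{k+1}|=|q_k|$, and hence
\[
b_k=b_{k+1}\cdot q_k\preceq b_{k+1}\cdot r_{k+1}=y_{k+1}.
\]
This happens infinitely often, so $(y_k)$ is cofinal. Lemma \ref{lem:frames} now applies to $(u_k)$ and $(y_k)$.
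\end{proof}

The last lemma uses the familiar tactic of letting a copy wait inside a finitely generated substructure; compare \cite{KM21}.

\begin{lemma}\label{lem:slow}
For every computable function $g$, there is a punctual copy $\B$ of $\A$ with no isomorphism $f:\A\to\B$ such that both $f$ and $f^{-1}$ are p.r.\ in $g$.
\end{lemma}
\begin{proof}
The functions p.r.\ in $g$ are uniformly computable, so some computable function is bounded by none of them. Adding up its values and running times gives an increasing function $G$ with p.r.\ graph that is also bounded by none of them.

Give the element $n\in\omega$ of $\A$ the name $2n$. Give a scale $z$ the name $2\langle z,G(\lceil|z|\rceil)\rangle+1$, where $z$ is identified with its code and the pairing function satisfies $\langle u,v\rangle\geq v$. The set of names is p.r.

The operations of $\A$ are p.r.\ on names. The only point to check concerns $F$. Since $|z\circ p|\leq|z|$, we can find $G(\lceil|z\circ p|\rceil)$ by a search bounded by the name of $z$. Every even number is a name, so the increasing enumeration of the names is p.r.\ in both directions. Along it we obtain a punctual copy $\B$, whose elements we identify with their names.

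Suppose that $f:\A\to\B$ is an isomorphism and that $f$ and $f^{-1}$ are p.r.\ in $g$. Given a scale of $\B$, apply $f^{-1}$, double the values of the resulting scale, and apply $f$. This operation is p.r.\ in $g$ and produces a strictly longer scale.

For $k\geq1$, the name of the scale $t\mapsto kt$ is p.r.\ in $k$ and $G(k)$. Any strictly longer scale has a name that is at least $G(k+1)$. Therefore
\[
G(k+1)\leq\rho(k,G(k))
\]
for some $\rho$ that is p.r.\ in $g$, and we may take $\rho$ to be nondecreasing. By recursion, $G$ is bounded by a function p.r.\ in $g$, a contradiction.
\end{proof}

By Lemma \ref{lem:onedegree}, $\A$ has exactly one punctual degree. Let $\C_1,\dots,\C_n$ be any punctual copies of $\A$, and choose p.r.\ isomorphisms $f_i:\A\to\C_i$. Apply Lemma \ref{lem:slow} to the join $g$ of the computable functions $f_i^{-1}$. The resulting copy $\B$ is not punctually isomorphic to any $\C_i$, since composing such an isomorphism with $f_i$ would contradict the lemma. So $\A$ has infinitely many punctual copies up to punctual isomorphism. This proves Theorem \ref{thm:punctual}.

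\section{Conclusion}

Uniqueness is the simplest property of a Rogers semilattice, and one can ask about the index sets of others. Having a least element and having a greatest element are both $\Sigma^0_6$ properties of a family. Our construction controls whether a second numbering exists, but it does not control the order among the numberings when one does.

\begin{question}
Are the index sets of the families with a least computable numbering, and of the families with a greatest one, $\Sigma^0_6$-complete?
\end{question}

In the structure of Theorem \ref{thm:punctual}, a single scale generates infinitely many others. We used this to keep the maps of Lemma \ref{lem:onedegree} moving while a copy stalls. It is not clear to us whether anything can replace it when all finitely generated substructures are finite.

\begin{question}
Is every locally finite punctual structure with exactly one punctual degree punctually categorical?
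\end{question}

\end{document}
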